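\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{Def}{Definition}[section]
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Cor}[Def]{Corollary}
\newenvironment{pf}{\noindent\emph{Proof}: }{\hfill$\Box$\medskip}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\mathsf{l}}
\newcommand{\ra}{\mathsf{r}}
\newcommand{\sP}{\mathsf{P}}

\title{$SU(N)$ modular invariants determine the homology\\ of almost Calabi-Yau algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

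\begin{document}
\maketitle

\begin{abstract}
We give a closed formula for the graded Hochschild homology and cohomology, and the cyclic homology, of the almost Calabi-Yau algebra of an arbitrary module category over $SU(N)$ at level $k$. The formula is linear in the modular invariant and involves no other data. For $N=3$ it settles all the $\mathcal{ADE}$ graphs. For the regular module category it gives the (co)homology of the higher preprojective algebras of type $A$ in every dimension.
\end{abstract}

\section{Introduction}

The $ADE$ Dynkin diagrams label the finite dimensional preprojective algebras, and they also label the $SU(2)$ modular invariants. Malkin, Ostrik and Vybornov \cite{MOV} connected the two lists: the preprojective algebra is the image of the quantum symmetric algebra of $SU(2)$ under the action on a module category. The Hochschild cohomology of these algebras was found in type $A$ by Erdmann and Snashall \cite{ES}. Etingof and Eu \cite{EE} found the Hochschild (co)homology and cyclic homology in all types, and expressed them through the exponents of the diagram.

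The same construction for $SU(3)$ yields the almost Calabi-Yau algebra $A(\cG,W)$ of a cell system $W$ on an $SU(3)$ $\mathcal{ADE}$ graph $\cG$ \cite{Co,EP2}. Evans and Pugh \cite{EP3} studied its (co)homology for the graphs $\cA^{(h)}$ with $h\le 7$, $\cA^{(h)*}$, $\cD^{(3s)}$, $\cD^{(3s)*}$, $\cE^{(8)}$ and $\cE^{(8)*}$. They combined the Euler characteristic method of \cite{EE} with calculations on the individual graphs. This left open $\cA^{(h)}$ for general $h$, the graphs $\cD^{(h)}$ and $\cD^{(h)*}$ for $3\nmid h$, and the exceptional graphs with Coxeter numbers $12$ and $24$. Morigi \cite{Mo} later treated $\cA^{(h)}$, assuming two conjectures. Anundsen and Sand{\o}y \cite{AS}, on whose account of \cite{Mo} we rely, extend the Euler characteristic method to higher preprojective algebras. They report that it removes these assumptions for one parity of the level, and leave the other parity to future work.

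The algebras exist in every rank. Any module category over $SU(N)_k$, for instance one arising from a braided subfactor, gives a graded Frobenius almost Koszul algebra $A$ \cite[Section 5.5]{Et}. It also gives a modular invariant $Z$, by $\alpha$-induction \cite{BEK,Os}. For the regular module category, $A$ is the higher preprojective algebra of type $A$ of Iyama and Oppermann \cite{IO}.

We compute the (co)homology of $A$ for all $N$, all $k$ and all module categories. A weight $x$ at level $k$ can be drawn as $N$ points on a circle of length $h=k+N$. To each integer $n$ we attach an explicit set $\cR_n$ of weights, and to each $x\in\cR_n$ a second weight $y_n(x)$ and an integer $\ell_n(x)$, all independent of the module category (Definition \ref{def:res}). We prove that the cyclic homology in degree $n>0$ is given by
$$\sum_i \dim HC_i(A)_n\, w^i=\sum_{x\in\cR_n} Z_{x,y_n(x)}\,w^{\ell_n(x)}.$$
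The same polynomials give the Hochschild homology and cohomology (Theorems \ref{thm:HH}, \ref{thm:HC} and \ref{thm:coh}). For example, when $N=3$ the positive degree part of $A/[A,A]$ has Hilbert series $\sum_{a>b}Z_{(a,b),(b,a)}t^{a-b}$, where $(a,b)$ are the shifted Dynkin labels. The case $N=2$ recovers \cite{EE}.

The proof uses neither Euler characteristics nor any classification. Hardiman and King \cite{Ha,KH} showed that the trace of a module category is a representation of the tube category with multiplicity matrix $Z$. We use this to split the Hochschild complex into universal complexes, one for each pair of weights. Each of these is supported on the vertices of a cube, and its differential can be read off from the conformal weights.

In Section \ref{sec:alg} we define the algebras, and in Section \ref{sec:res} we construct a periodic resolution inside the fusion category. The homology complex is decomposed in Section \ref{sec:cx}, and the Hochschild and cyclic homology are determined in Sections \ref{sec:HH} and \ref{sec:HC}. Section \ref{sec:su3} lists the results for all $SU(3)$ graphs, and corrects the values in \cite{EP3} for $\cD^{(3s)}$, $s\ge3$. Section \ref{sec:typeA} treats type $A$ for all $N$. The cohomology is determined in Section \ref{sec:coh}.

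Evans and Pugh proposed these groups as invariants of braided subfactors. Our results show that, as graded vector spaces, they depend only on the modular invariant. For $SU(3)$ at a given level they also determine it (Corollary \ref{cor:inv}). We do not compute the cup product.

\section{Almost Calabi-Yau algebras}\label{sec:alg}

We work over $\mathbb{C}$. Fix $N\ge2$ and $k\ge1$, and put $h=k+N$ and $q^a=e^{\pi i a/h}$ for real $a$. Let $\cC$ be the unitary modular category of $SU(N)$ at level $k$, with braiding $c$ and twist $\theta$. Its simple objects $L_x$ are labelled by the shifted weights
$$\cP=\Big\{x\in\mathbb{R}^N \;:\; \sum_i x_i=0,\;\; x_i-x_j\in\ZZ,\;\; x_1>\dots>x_N>x_1-h\Big\}.$$
We extend the coordinates by $x_{i+N}=x_i-h$. We also identify $x$ with the set $\{x_1,\dots,x_N\}\subset\mathbb{R}/h\ZZ$. Then $\cP$ becomes the collection of $N$-element subsets with integer differences and sum zero. Let $\epsilon_i$ be the $i$-th basis vector minus $\frac1N(1,\dots,1)$, and put $\epsilon_I=\sum_{i\in I}\epsilon_i$. The unit object is $\one=L_\rho$, where $\rho$ is the Weyl vector, and we put $V=L_{\rho+\epsilon_1}$.

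We recall the standard facts that we need, see \cite{BK,GW,We}. The twist is $\theta_x=q^{|x|^2-|\rho|^2}$ on $L_x$, and $\theta_{X\otimes Y}=c_{Y,X}c_{X,Y}(\theta_X\otimes\theta_Y)$. The braiding satisfies
$$(c_{V,V}-\sigma)(c_{V,V}-\gamma)=0,\qquad \sigma=q^{1-1/N},\quad \gamma=-q^{-1-1/N}.$$
Let $\Lambda^p\subset V^{\otimes p}$ be the largest subobject on which every elementary braiding acts by $\gamma$. Let $\Sigma=\bigoplus_j\Sigma_j$ be the quotient of the tensor algebra of $V$ by the ideal generated by $\Lambda^2$, with multiplication $\mu$. Then $\Lambda^{N-1}\cong V^*$, $\Lambda^N\cong\one$, and $\Lambda^p=0$ for $p>N$. Similarly $\Sigma_j\cong L_{\rho+j\epsilon_1}$ for $j\le k$, and $\Sigma_j=0$ for $j>k$. The Pieri rules are
\begin{align}
L_x\otimes\Lambda^p&\cong\bigoplus L_{x+\epsilon_I} &&\text{over $|I|=p$ with $x+\epsilon_I\in\cP$},\label{pieri1}\\
L_x\otimes\Sigma_j&\cong\bigoplus L_{x+\sum a_i\epsilon_i} &&\text{over integers $0\le a_i<x_{i-1}-x_i$ with $\textstyle\sum a_i=j$}.\label{pieri2}
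\end{align}
With $\mathsf{h}_j$ the complete symmetric polynomial, the formula for the $S$-matrix gives
\begin{equation}\label{smat}
\mathrm{tr}(c_{\Sigma_j,L_x}c_{L_x,\Sigma_j})=\dim(L_x)\,\mathsf{h}_j(q^{2x_1},\dots,q^{2x_N}),\qquad 0\le j\le k.
\end{equation}
From the formula for the twist,
\begin{equation}\label{twists}
\theta_{x+\epsilon_i}/\theta_x=\sigma q^{2x_i},\qquad \theta_{\Sigma_j}=\sigma^{j(j+N)},\qquad \gamma^{1-N}=(-1)^{N-1}\sigma^{N+1}.
\end{equation}
The object $J=\Sigma_k$ is invertible, and $L_x\otimes J\cong L_{Jx}$, where $Jx$ is the set $x-h/N$. Since $J$ occurs in $\Sigma_a\otimes\Sigma_{k-a}$, we have $\dim\Sigma_a=\dim\Sigma_{k-a}$.

An indecomposable semisimple module category over $\cC$ amounts to a monoidal functor $F$ from $\cC$ to $S$-$S$ bimodules. Here $S=\bigoplus_{i\in\cG_0}\mathbb{C}e_i$, and $\cG_0$ is the finite set of simple objects of the module category. A basis of $F(V)$ gives the edges of a graph $\cG$ with vertex set $\cG_0$. The \emph{almost Calabi-Yau algebra} of the module category is
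$$A=F(\Sigma)=\mathbb{C}\cG/(F(\Lambda^2)),$$
graded by path length. For $N=3$, and $F$ the functor given by a cell system $W$, this is $A(\cG,W)$ \cite{Co,EP2}.

Let $H_{xy}$ be the space of bimodule maps $\eta:F(L_x)\to F(L_y)$ such that
\begin{equation}\label{eta}
(\eta\otimes1)F(c_{L_x,X}^{-1})=F(c_{X,L_y})(1\otimes\eta)\qquad\text{for all }X\in\cC.
\end{equation}
These are the intertwiners between the two $\alpha$-inductions, and $Z_{xy}=\dim H_{xy}$ is the \emph{modular invariant} \cite{BEK,Os}. (The opposite convention transposes $Z$; all our examples are symmetric.) The regular module category has $Z_{xy}=\delta_{xy}$. If $\bar x$ denotes the conjugate weight, then $Z_{\bar x\bar y}=Z_{xy}$.

We need two lemmas on $\cC$. Choose a non-zero morphism $L_{z+\epsilon_i}\to L_z\otimes V$ whenever $z,z+\epsilon_i\in\cP$. The composites of these form a basis of $\Hom(L_y,L_x\otimes V^{\otimes j})$, indexed by the paths of length $j$ from $x$ to $y$ in $\cP$. On $L_x\otimes V^{\otimes j}$ put $\Theta_p=\theta_x^{-1}\theta_{L_x\otimes V^{\otimes p}}\otimes1$. Then $D_p=\Theta_p\Theta_{p-1}^{-1}$ multiplies a path by $\sigma q^{2z_i}$ if its $p$-th step is $z\to z+\epsilon_i$. If $c_p$ is the braiding of the $p$-th and $(p+1)$-th copies of $V$, the formula for $\theta_{X\otimes Y}$ gives
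\begin{equation}\label{JM}
D_{p+1}=c_pD_pc_p .
\end{equation}
The first lemma is the usual argument behind the seminormal form \cite{We}.

\begin{Lemma}\label{lem:paths}
(i) A non-zero morphism $L_y\to L_x\otimes\Lambda^p$ has a non-zero coefficient on every path of length $p$ from $x$ to $y$.
(ii) If $\Hom(L_y,L_x\otimes\Sigma_j)\ne0$, then every path of length $j$ from $x$ to $y$ has non-zero image in this space.
\end{Lemma}

\begin{pf}
Take two paths which differ by exchanging consecutive steps $\epsilon_i\ne\epsilon_{i'}$ taken from a vertex $z$. The corresponding elementary braiding preserves their span. Suppose that the path taking $\epsilon_i$ first were an eigenvector. By (\ref{JM}) we would have $q^{2(z_{i'}-z_i)-2/N}\in\{\sigma^2,\gamma^2\}$, that is, $z_{i'}-z_i\equiv\pm1 \bmod h$. This is impossible, as $z+\epsilon_i$ and $z+\epsilon_{i'}$ both lie in $\cP$. So neither path is an eigenvector, and the $\gamma$-eigenspace in their span is a line containing neither. Hence in (i) the two coefficients vanish together, and in (ii) the two images vanish together.

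It remains to see that any two paths are connected by such exchanges. In (i) we have $y=x+\epsilon_I$, and the paths are the orderings of $I$ in which $i-1$ precedes $i$ whenever $x_{i-1}-x_i=1$ (indices mod $N$). These are the linear extensions of a partial order, which are connected by adjacent transpositions. In (ii), by (\ref{pieri2}), every ordering of the steps is a path in $\cP$.
\end{pf}

Let $\partial:\Lambda^p\otimes\Sigma_j\to\Lambda^{p-1}\otimes\Sigma_{j+1}$ be the Koszul differential, which multiplies the last factor $V$ of $\Lambda^p$ into $\Sigma_j$. For $x,y\in\cP$ and $0<m<h$ put
$$E_p(x,y,m)=\Hom(L_y,L_x\otimes\Lambda^p\otimes\Sigma_{m-p}),\qquad x_i'=y_i+m/N .$$
The space $E=\bigoplus_pE_p$ is zero unless $x'_i-x_i\in\ZZ$. In that case, by (\ref{pieri1}) and (\ref{pieri2}), it has a basis of vectors $v_I\in E_{|I|}$ factoring through $L_{x+\epsilon_I}$. Here $I$ runs over the sets whose indicator function $\delta$ satisfies
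\begin{equation}\label{cube}
x'_{i+1}<x_i+\delta_i\le x'_i\qquad\text{for all }i.
\end{equation}
These inequalities imply $x+\epsilon_I\in\cP$. We can write $\partial=\sum_i\partial_i$, where $\partial_iv_I$ is a multiple of $v_{I\setminus\{i\}}$ if $i\in I$ and that vector exists, and is zero otherwise. Since $\partial^2=0$, the $\partial_i$ anticommute. The subsets $x$ and $x'$ of $\mathbb{R}/h\ZZ$ have sums $0$ and $m$, so they are different.

\begin{Lemma}\label{lem:cube}
(i) The complex $(E,\sum_i\lambda_i\partial_i)$ is acyclic if $\lambda_i\neq0$ for some $i$ with $x_i\notin x'$.
(ii) If $x\setminus x'=\{x_i\}$, then $x'=(x\setminus\{x_i\})\cup\{x_i+m\}$ and $\partial=\partial_i$. Moreover $E$ is the sum of two lines $E_p$ and $E_{p+1}$, where $p$ is the number of points of $x$ in the arc $(x_i,x_i+m)$.
\end{Lemma}

\begin{pf}
(i) Suppose $E\neq0$. The conditions (\ref{cube}) on the different $\delta_j$ are independent. They force $\delta_j=0$ if $x_j=x_j'$, and $\delta_j=1$ if $x_j=x'_{j+1}$. Otherwise $x_j\notin x'$, and both values are allowed. So the sets $I$ are the vertices of a cube.

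Let $I$ and $I\setminus\{i\}$ be the two ends of an edge. By Lemma \ref{lem:paths}(i), the morphism $L_{x+\epsilon_I}\to L_x\otimes\Lambda^{p}\subset L_x\otimes\Lambda^{p-1}\otimes V$ has a non-zero component through $L_{x+\epsilon_{I\setminus\{i\}}}\otimes V$. By Lemma \ref{lem:paths}(ii), this component survives the multiplication into $\Sigma$. Thus $\partial_iv_I\ne0$. If $x_i\notin x'$ and $\lambda_i\ne0$, the complex is therefore the cone of an isomorphism between the faces $\delta_i=1$ and $\delta_i=0$, and is acyclic.

(ii) The first claim follows by comparing sums. Putting $x'$ in order, we get $x'_{i-p}=x_i+m$ and $x'_{j+1}=x_j$ for $i-p\le j<i$, while $x'_j=x_j$ for the remaining $j$ mod $N$. So (\ref{cube}) leaves $\delta_i$ free, forces exactly $p$ of the other $\delta_j$ to be $1$, and forces the rest to be $0$.
\end{pf}

\subsection{Periodic resolution}\label{sec:res}

Resolutions of the following shape are known, see \cite{BBK,GI} and, for $N=3$, \cite[Theorem 5.1]{EP2}. We need one inside $\cC$, with exact values for the scalars that occur, and so we give a proof. Our convention for shifts is $M[j]_n=M_{n-j}$.

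Call a graded $\Sigma$-$\Sigma$ bimodule $B$ in $\cC$ \emph{symmetric} if its left and right actions satisfy
\begin{equation}\label{sym}
\ra\circ c_{\Sigma_a,B_n}=\sigma^{an}\,\la\qquad\text{on }\Sigma_a\otimes B_n .
\end{equation}
It suffices to check this for $a=1$. The bimodule $\Sigma$ is symmetric. In other words, $\Sigma$ is commutative once the braiding of graded objects is rescaled by $\sigma^{-an}$. Hence every graded left $\Sigma$-module has a unique symmetric bimodule structure, and symmetric bimodules are closed under $\otimes_\Sigma$. For $r\in\ZZ$ let $B^r$ be the symmetric bimodule with underlying left module $\Sigma\otimes J^{\otimes r}[rh]$. It is free on either side, and $B^r\otimes_\Sigma B^{r'}\cong B^{r+r'}$.

Put $K_p=\Sigma\otimes\Lambda^p\otimes\Sigma$, with $\Lambda^p$ in degree $p$. Let $d=d'+(-1)^pd'':K_p\to K_{p-1}$, where $d'$ multiplies the first factor $V$ of $\Lambda^p$ into the left copy of $\Sigma$, and $d''$ multiplies the last factor into the right copy. Fix an isomorphism $\iota:\one\to\Lambda^N$, and use it to omit $\Lambda^N$ from the notation.

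\begin{Prop}\label{prop:res}
There is an exact sequence of graded bimodules
$$0\to B^1\stackrel{\omega}{\to}K_N\stackrel{d}{\to}\cdots\stackrel{d}{\to}K_0\stackrel{\mu}{\to}\Sigma\to0 .$$
The components $\omega_a:J\to\Sigma_a\otimes\Sigma_{k-a}$ of $\omega$ on $B^1_h=J$ can be normalized so that $\mu\,\omega_a=\dim\Sigma_a$ for $0\le a\le k$.
\end{Prop}

\begin{pf}
(i) \emph{Exactness.} The complex $(\Lambda^\bullet\otimes\Sigma,\partial)$ is exact in degrees $0<m<h$, by Lemma \ref{lem:cube}(i) with $x=\rho$ and all $\lambda_i=1$. Its only other terms are $\one$ in degree $0$ and $\Lambda^N\otimes\Sigma_k$ in degree $h$. So, after applying $\one\otimes_\Sigma-$, the complex $K_\bullet\to\Sigma$ has homology only at $p=N$, equal to $J[h]$. A bounded complex of free graded modules is the sum of a contractible complex and one whose terms are free on the homology of this reduction. Therefore $K_\bullet\to\Sigma$ is exact except at $K_N$. The kernel $\Omega$ there is isomorphic to $\Sigma\otimes J[h]$ as a left module, and the component $\omega_0$ of the inclusion of $\Omega_h=J$ is non-zero.

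(ii) \emph{$\Omega$ is symmetric.} Regard $\iota$ as $\iota':\one\to V\otimes\Lambda^{N-1}$ and as $\iota'':\one\to\Lambda^{N-1}\otimes V$, so that $c_{\Lambda^{N-1},V}\,\iota''=\gamma^{N-1}\iota'$. Let $\varepsilon:V\otimes\Lambda^{N-1}\to\one$ satisfy $(\varepsilon\otimes1)(1\otimes\iota'')=1_V$. By naturality and (\ref{twists}),
$$(1\otimes\varepsilon)(c_{V,V}\otimes1)(1\otimes\iota')=\gamma^{1-N}(1\otimes\varepsilon)\,c_{V\otimes\Lambda^{N-1},V}\,(1\otimes\iota'')=(-1)^{N-1}\sigma^{N+1}1_V .$$
Define $s:V\otimes K_{N-1}\to K_N$ to be $\sigma^b(1\otimes\varepsilon\otimes1)(c_{V,\Sigma_a}\otimes1\otimes1)$ on $V\otimes\Sigma_a\otimes\Lambda^{N-1}\otimes\Sigma_b$. Using the last display and the symmetry of $\Sigma$, we find on $V\otimes\Sigma_a\otimes\Lambda^N\otimes\Sigma_b$ that
$$s(1\otimes d')=(-1)^{N-1}\sigma^{N+1+a+b}\,\la,\qquad s(1\otimes d'')=\sigma\,\ra\, c_{V,K_N}.$$
Thus $s(1\otimes d)=(-1)^{N-1}\sigma(\sigma^n\la-\ra\,c_{V,K_N})$ on $V\otimes(K_N)_n$. This vanishes on $V\otimes\Omega$, so $\Omega$ is symmetric and $\Omega\cong B^1$.

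(iii) \emph{The scalars.} Let $a+b=k$. Apply (\ref{sym}) to $\Sigma_b\otimes\Omega_h$ and take the component in $\Sigma_k\otimes\Sigma_b$. This gives
\begin{equation}\label{zig}
(\mu\otimes1)(1\otimes\omega_a)=\omega_k\,\sigma^{-bh}c_{\Sigma_b,J},
\end{equation}
where $\omega_k\in\mathrm{End}(J)$ is a scalar. The case $a=0$ shows that $\omega_k\ne0$, and we normalize it to be $1$. Composing (\ref{zig}) with $c_{\Sigma_b,J}^{-1}$ gives
$$(1\otimes\mu)(c^{-1}_{\Sigma_b,\Sigma_b}\otimes1)(1\otimes c^{-1}_{\Sigma_b,\Sigma_a}\omega_a)=\sigma^{-bh}.$$
Take the left partial trace over $\Sigma_b$. The left side becomes $\theta_{\Sigma_b}^{-1}\sigma^{-ab}\mu\omega_a=\sigma^{-bh}\mu\omega_a$. Hence $\mu\omega_a=\dim\Sigma_b=\dim\Sigma_a$.
\end{pf}

The morphism (\ref{zig}) is invertible, so $vA_{k-b}\ne0$ for every non-zero $v\in A_b$. Thus the right socle of $A$ is the invertible bimodule $F(J)$, and $A$ is Frobenius. Tensor the sequence of Proposition \ref{prop:res} on the right with each $B^r$, splice the results, and apply $F$. We obtain an exact complex of projective $A$-$A$ bimodules
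\begin{equation}\label{P}
P_{(N+1)r+p}=F(\Sigma\otimes\Lambda^p\otimes B^r),\qquad r\in\ZZ,\quad 0\le p\le N .
\end{equation}
It is a complete resolution of $A$, and $P_{\ge0}$ is a projective resolution.

\section{The Hochschild homology of $A$}\label{sec:hom}
\subsection{The Hochschild homology complex}\label{sec:cx}

Write $\widehat{HH}_\bullet(A)$ for the homology of $P_\bullet\otimes_{A^e}A$, the Tate--Hochschild homology. For an $S$-$S$ bimodule $M$ put $\Tr M=M/[S,M]$. Let $R_{X,Y}:\Tr F(X\otimes Y)\to\Tr F(Y\otimes X)$ be the flip $v\otimes v'\mapsto v'\otimes v$. The terms of $P_\bullet\otimes_{A^e}A$ are the spaces $\Tr F(\Lambda^p\otimes B^r)$. For $p\ge1$ the differential is
\begin{equation}\label{d1}
(1\otimes\ra)\,R_{V,\Lambda^{p-1}\otimes B^r}+(-1)^p(1\otimes\la).
\end{equation}
For $p=0$ it maps $\Tr F(B^r)$, which lives in degrees $\ge rh$, to $\Tr F(\Lambda^N\otimes B^{r-1})$, which lives in degrees $\le rh$. On $B^r_{rh}=J\otimes J^{\otimes(r-1)}$ it is
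\begin{equation}\label{d0}
\sum_{a+b=k}\ra\;R_{\Sigma_a,\,\Sigma_b\otimes J^{\otimes(r-1)}}\,(\omega_a\otimes1).
\end{equation}
The terms with negative index live in degrees $\le0$. So $HH_\bullet(A)$ agrees with $\widehat{HH}_\bullet(A)$ in every positive degree.

The complex is thus built from the functor $\Tr F$ and the flips. The next result is a form of the decomposition in \cite{Ha,KH}. We include a proof in order to have the formula for the flip.

\begin{Prop}\label{prop:tr}
There is an isomorphism, natural in $X$,
$$\Tr F(X)\cong\bigoplus_{x,y\in\cP}H_{xy}\otimes\Hom(L_y,L_x\otimes X).$$
Under it, $R_{X,Y}$ acts trivially on $H_{xy}$, and on the second factor by composition with
\begin{equation}\label{flip}
(1\otimes c_{X,Y})(\theta_x^{-1}\theta_{L_x\otimes X}\otimes1_Y).
\end{equation}
\end{Prop}

\begin{pf}
Since $\cC$ is unitary, the Perron--Frobenius vector $(\phi_i)_{i\in\cG_0}$ defines a module trace \cite[Proposition 5.8]{Sch}. Equivalently \cite[Section 2]{KH}, $F$ carries the pivotal structure of $\cC$ to the standard one on bimodules, rescaled by the ratios of the $\phi_i$. Let $R'_{X,Y}$ be the map on $\Hom(S,F(X\otimes Y))=\bigoplus_ie_iF(X\otimes Y)e_i$ which uses the cups and caps of $\cC$ to carry the $X$ strand round the bottom of a diagram, from the left to the right. Then $R'_{X,Y}(v\otimes v')=(\phi_i/\phi_j)\,v'\otimes v$ for $v\in e_iF(X)e_j$. So $g\mapsto\sum_i\phi_i\,g(e_i)$ is a natural isomorphism $\Hom(S,F(X))\to\Tr F(X)$ which takes $R'$ to $R$.

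Let $Q$ be the image of $S$ under the left adjoint of $F$, so that $\Hom(S,F(X))=\Hom(Q,X)$. This adjoint is a $\cC$-bimodule functor, so $Q$ has a half-braiding. For $U$ in the Drinfeld centre of $\cC$, the central morphisms $Q\to U$ correspond to the maps $S\to F(U)$ which are compatible with the half-braiding of $U$. As $\cC$ is modular, its centre is semisimple, with simple objects $U_{xy}=L_x^*\otimes L_y$, where a strand passes under $L_x^*$ and over $L_y$ \cite{Mu}. Therefore
$$\Hom(Q,X)=\bigoplus_{x,y}\Hom_{\mathrm{central}}(Q,U_{xy})\otimes\Hom(U_{xy},X).$$
Bending the $L_x$ strand identifies the two factors with $H_{xy}$ and $\Hom(L_y,L_x\otimes X)$. The resulting isomorphism sends $\eta\otimes f$ to the left partial trace of $F(f)\eta$ over $L_x$.

Apply $R'_{X,Y}$ to this partial trace, and push the bottom arc of the $X$ strand upwards. By (\ref{eta}) the arc can be moved past $\eta$, going under $L_x$ and over $L_y$. By naturality it then slides over $f$. It now passes under the returning leg of $L_x$, and over the three strands $L_x$, $X$, $Y$ which leave $f$. Slide the first of these crossings round the cap of $L_x$. What remains is a double braiding of $X$ with $L_x$, a curl in $X$, and a crossing of $X$ over $Y$, all positive. Thus $f$ has been composed with $(1\otimes c_{X,Y})\big((1\otimes\theta_X)c_{X,L_x}c_{L_x,X}\otimes1\big)$, which is (\ref{flip}).
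\end{pf}

Consequently
\begin{equation}\label{split}
P_\bullet\otimes_{A^e}A\cong\bigoplus_{x,y}H_{xy}\otimes C^{xy}_\bullet,\qquad C^{xy}_{(N+1)r+p}=\Hom(L_y,L_x\otimes\Lambda^p\otimes B^r),
\end{equation}
where the differential of $C^{xy}$ is given by (\ref{d1}), (\ref{d0}) and (\ref{flip}). The complexes $C^{xy}$ do not depend on the module category.

\subsection{Determining the Hochschild homology of $A$}\label{sec:HH}

\begin{Def}\label{def:res}
For $n\in\ZZ$ write $n=rh+m$ with $0\le m<h$, and put
$$\xi_n=-\frac{(N-1)n}{2N}\in\mathbb{R}/h\ZZ.$$
If $m\ne0$, let $\cR_n$ be the set of $x\in\cP$ with $\xi_n\in x$ and $\xi_n+n\notin x$, and put
$$y_n(x)=\big((x\setminus\{\xi_n\})\cup\{\xi_n+n\}\big)-\frac nN,\qquad \ell_n(x)=(N+1)r+\big|x\cap(\xi_n,\xi_n+m)\big|.$$
If $m=0$, let $\cR_n$ be the set of $x\in\cP$ with $x\subset\xi_n+\ZZ$ and $\xi_n\notin x$, and put
$$y_n(x)=x-\frac nN,\qquad \ell_n(x)=(N+1)r-1.$$
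In both cases define $\;\sP_n(w)=\sum_{x\in\cR_n}Z_{x,y_n(x)}\,w^{\ell_n(x)}$.
\end{Def}

\begin{Prop}\label{prop:univ}
The degree $n$ part of $C^{xy}$ is acyclic unless $x\in\cR_n$ and $y=y_n(x)$. In that case its homology is one-dimensional in homological degrees $\ell_n(x)$ and $\ell_n(x)+1$, and zero elsewhere.
\end{Prop}

\begin{pf}
Put $u_i=\sigma^nq^{2x_i}$. These $N$ numbers are distinct and have a common $h$-th power $\zeta$. We have $u_i=1$ if and only if $x_i=\xi_n$ in $\mathbb{R}/h\ZZ$, and $\zeta=1$ if and only if $x\subset\xi_n+\ZZ$.

(i) \emph{The case $m\ne0$.} Only the terms containing $B^r$ meet degree $n$. They form $E(x,J^{-r}y,m)$, shifted up by $(N+1)r$ in homological degree, and the associated set $x'$ is $y+n/N$. The second term of (\ref{d1}) is $(-1)^p\partial$. By (\ref{flip}) and (\ref{sym}), the first term is
$$\sigma^{n-p}\,(1\otimes\la)\,c_{p-1}\cdots c_1D_1 .$$
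By (\ref{JM}) we have $D_p=c_{p-1}\cdots c_1D_1c_1\cdots c_{p-1}$, and each $c_j$ acts on $\Lambda^p$ by $\gamma$. So the first term equals $\sigma^{n-p}\gamma^{1-p}(1\otimes\la)D_p$.

The component of $v_I$ which contributes to $\partial_iv_I$ has last step $z\to z+\epsilon_i$, where $z=x+\epsilon_{I\setminus\{i\}}$ and so $z_i=x_i-(p-1)/N$. On this component $D_p=\sigma q^{2x_i-2(p-1)/N}$. Since $\gamma^{-1}q^{-2/N}=-\sigma$, the first term is $(-1)^{p-1}\sum_iu_i\partial_i$. The differential is therefore
$$(-1)^p\sum_i(1-u_i)\,\partial_i .$$
At most one $u_i$ equals $1$, and $x\setminus x'$ is not empty. By Lemma \ref{lem:cube}(i) the complex is acyclic unless $x\setminus x'=\{\xi_n\}$. By Lemma \ref{lem:cube}(ii) this condition says exactly that $x\in\cR_n$ and $y=y_n(x)$, and then the complex consists of two lines, in the stated degrees, with zero differential.

(ii) \emph{The case $m=0$.} The only terms are those of $B^r_{rh}$ and $\Lambda^N\otimes B^{r-1}_{rh-N}$, in homological degrees $(N+1)r$ and $(N+1)r-1$. Both equal $\Hom(L_y,L_x\otimes J^{\otimes r})$, which is a line if $y=x-n/N$ and is zero otherwise. In the first case, by (\ref{flip}) and (\ref{sym}), the $a$-th term of (\ref{d0}) is the scalar
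$$\sigma^{a((r-1)h+b)}\,\theta_{\Sigma_a}\,\varphi_a=\sigma^{an}\varphi_a,\qquad \varphi_a=(1\otimes\mu)(c_{\Sigma_a,L_x}c_{L_x,\Sigma_a}\otimes1)(1\otimes\omega_a)\in\mathrm{End}(L_x\otimes J).$$
The partial trace of $\omega_a\mu$ over $\Sigma_b$ is a scalar on the simple object $\Sigma_a$. By Proposition \ref{prop:res} this scalar is $\mu\omega_a/\dim\Sigma_a=1$. Taking the trace of $\varphi_a$ and using (\ref{smat}), we get $\varphi_a=\mathsf{h}_a(q^{2x_1},\dots,q^{2x_N})$. So the differential is multiplication by $\sum_{a=0}^k\mathsf{h}_a(u_1,\dots,u_N)$.

The quotient $(1-\zeta t^h)/\prod_i(1-u_it)$ is a polynomial of degree $k$, and modulo $t^h$ it agrees with $\sum_a\mathsf{h}_a(u)t^a$. Hence
$$\sum_{a=0}^k\mathsf{h}_a(u)\,t^a=\prod_v(1-vt),$$
where $v$ runs over the $k$ solutions of $v^h=\zeta$ other than the $u_i$. This vanishes at $t=1$ if and only if $\zeta=1$ and no $u_i$ equals $1$, that is, if and only if $x\in\cR_n$.
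\end{pf}

In degree $0$, the complex $P_{\ge0}\otimes_{A^e}A$ has the single term $S$. Combining (\ref{split}) with Proposition \ref{prop:univ}, we obtain:

\begin{Thm}\label{thm:HH}
Let $A$ be the almost Calabi-Yau algebra of a module category over $SU(N)_k$ with modular invariant $Z$. For all $n\in\ZZ$,
$$\sum_{i\in\ZZ}\dim\widehat{HH}_i(A)_n\,w^i=(1+w)\,\sP_n(w).$$
For $n>0$ this is also the Poincar\'e polynomial of $HH_\bullet(A)_n$. The remaining part of $HH_\bullet(A)$ is $HH_0(A)_0=S$, which has dimension $\sum_xZ_{xx}$.
\end{Thm}

\subsection{The cyclic homology of $A$}\label{sec:HC}

The degree $0$ part of $HC_\bullet(A)$ is $HC_\bullet(S)$. The reduced cyclic homology $\overline{HC}_\bullet(A)$ is the part of positive degree. As in \cite{EE,EP3}, we use the fact that in characteristic zero the Connes sequence of a positively graded algebra breaks into short exact sequences
$$0\to HC_{i-1}(A)_n\to HH_i(A)_n\to HC_i(A)_n\to0\qquad(n>0),$$
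see \cite[Theorem 4.1.13]{Lo}. Dividing by $1+w$ in Theorem \ref{thm:HH} gives:

\begin{Thm}\label{thm:HC}
For every $n>0$ we have $\sum_i\dim HC_i(A)_n\,w^i=\sP_n(w)$.
\end{Thm}

\subsection{The $SU(3)$ $\mathcal{ADE}$ graphs}\label{sec:su3}

Let $N=3$. In this section we write a weight as $x=(a,b,c)$, where $a=x_1-x_2$, $b=x_2-x_3$ and $c=h-a-b$. Then $\bar x=(b,a,c)$ and $Jx=(c,a,b)$. Congruences between $a,b,c$ are modulo $3$. We have $\xi_n=-n/3$ and $\sP_{n+3h}=w^{12}\sP_n$, so it is enough to consider $0<n\le3h$.

Suppose that $h\nmid n$ and $x_i=\xi_n$. Modulo $h$ we have $x_i+n-n/3=-x_i$, and $x_j-n/3=x_j+x_i=-x_{j'}$ when $\{i,j,j'\}=\{1,2,3\}$. So the condition $\xi_n+n\notin x$ holds automatically, and $y_n(x)=\bar x$. For $i=2,3,1$, the equation $x_i=\xi_n$ says that $n$ is congruent modulo $3h$ to $a-b$, $h+b-c$, $2h+c-a$ respectively. This gives six cases, in which the arc $(\xi_n,\xi_n+m)$ contains alternately no points and two points of $x$:
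$$\begin{array}{c|cccccc}
 & a>b & b<c & b>c & c<a & c>a & a<b\\ \hline
n & a-b & h+b-c & h+b-c & 2h+c-a & 2h+c-a & 3h+a-b\\
\ell_n(x) & 0&2&4&6&8&10
\end{array}$$
For $n=h,2h,3h$ we have $y_n(x)=Jx,J^2x,x$ and $\ell_n(x)=3,7,11$. Here $x\in\cR_n$ if and only if the pair $(b,c)$, $(c,a)$, $(a,b)$ respectively is congruent but not equal.

Put $z_x=Z_{x\bar x}$, and define
$$Q_0=\sum_{a>b}z_x\,t^{a-b},\qquad Q_2=\sum_{b<c}z_x\,t^{a+2b},\qquad Q_4=\sum_{b>c}z_x\,t^{a+2b},$$
$$K=\sum_{b\equiv c,\;b\ne c}Z_{x,Jx},\qquad K'=\sum_{a\equiv b,\;a\ne b}Z_{xx}.$$
Extend this to Laurent polynomials $Q_j(t)$, $j\in\ZZ$, by
\begin{gather*}
Q_{10-j}(t)=t^{3h}Q_j(t^{-1})\quad(j=0,2,4),\qquad Q_1=Q_5=Q_9=0,\\
Q_3=Kt^h,\qquad Q_7=Kt^{2h},\qquad Q_{11}=K't^{3h},\qquad Q_{j+12}=t^{3h}Q_j .
\end{gather*}
Using $Z_{\bar x\bar y}=Z_{xy}$, the cases above show that $\sum_n\sP_n(w)t^n=\sum_jQ_j(t)w^j$.

It remains to insert the modular invariants. They were classified by Gannon \cite{Ga}, and we label them by graphs as in \cite{EP1,EP4}. The infinite series are
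$$(Z_{\cA})_{xy}=\delta_{y,x},\qquad (Z_{\cD})_{xy}=[a\equiv b]\,\delta_{y,x}+[b\equiv c]\,\delta_{y,Jx}+[c\equiv a]\,\delta_{y,J^2x},$$
and their conjugates $(Z_{\cG^*})_{xy}=(Z_\cG)_{x\bar y}$. A bracketed condition stands for $1$ if it holds and $0$ if not. With $\langle a,b,c\rangle=\chi_x+\chi_{Jx}+\chi_{J^2x}$, the exceptional invariants are
\begin{align*}
\cE^{(8)}:&\quad \textstyle\sum_{r=0}^2\big(|\chi_{J^r(1,1,6)}+\chi_{J^r(3,3,2)}|^2+|\chi_{J^r(4,1,3)}+\chi_{J^r(1,4,3)}|^2\big),\\
\cE^{(12)}_1,\cE^{(12)}_2:&\quad |\langle1,1,10\rangle+\langle5,5,2\rangle|^2+2|\langle3,3,6\rangle|^2,\\
\cE^{(12)}_5:&\quad |\langle1,1,10\rangle|^2+|\langle3,3,6\rangle|^2+|\langle5,5,2\rangle|^2+|\langle4,1,7\rangle|^2+|\langle1,4,7\rangle|^2\\
&\qquad+2|\chi_{(4,4,4)}|^2+\big(\langle2,2,8\rangle\overline{\chi}_{(4,4,4)}+\text{c.c.}\big),\\
\cE^{(24)}:&\quad |\langle1,1,22\rangle+\langle5,5,14\rangle+\langle7,7,10\rangle+\langle11,11,2\rangle|^2\\
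&\qquad+|\langle7,1,16\rangle+\langle1,7,16\rangle+\langle8,5,11\rangle+\langle5,8,11\rangle|^2,
\end{align*}
together with the conjugates $\cE^{(8)*}$ of $\cE^{(8)}$ and $\cE^{(12)}_4$ of $\cE^{(12)}_5$.

For $\cA$, $\cA^*$, $\cD$ and $\cD^*$, the number $z_x$ is respectively
$$[a=b],\qquad 1,\qquad [a=b]+[b=c]+[c=a],\qquad [a\equiv b],$$
except possibly at $a=b=c$, which never contributes. If $z_{Jx}=z_x$ for all $x$, then permuting $a,b,c$ gives $Q_2=t^hQ_0(t^{-1})$ and $Q_4=t^hQ_0$. Put
$$D(t)=\sum_{0<n<h}\Big\lfloor\frac{h-1-n}2\Big\rfloor t^n,\qquad \kappa=\Big\lceil\frac{(h-1)(h-2)}6\Big\rceil-\Big\lfloor\frac{h-1}2\Big\rfloor .$$
Then $D$ is the sum of $t^{a-b}$ over the weights with $a>b$, and $\kappa$ is the number of weights with $a\equiv b$, $a\ne b$. Write $[f]_3$ for the sum of the terms of $f$ of degree divisible by $3$. Evaluating the sums, we obtain:

\begin{Thm}\label{thm:su3}
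Let $A$ be the almost Calabi-Yau algebra of a module category over $SU(3)_{h-3}$, for example $A(\cG,W)$ for any cell system $W$. The Hilbert series of $\overline{HC}_j(A)$ is $Q_j$ for $j\ge0$. That of $HH_0(A)$ is $|\cG_0|+Q_0$, and that of $HH_j(A)$ is $Q_j+Q_{j-1}$ for $j\ge1$. According to the modular invariant, the data are:
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|c|c}
 & Q_0 & K & K'\\ \hline
\cA^{(h)} & 0 & 0 & \kappa\\
\cA^{(h)*} & D & 0&0\\
\cD^{(h)} & \sum_{0<j<h/2,\;3j\ne h}t^{|h-3j|} & \kappa&\kappa\\
\cD^{(h)*},\ 3\mid h & [D]_3 & 2\lfloor(h-3)/2\rfloor & 2\lfloor(h-3)/2\rfloor\\
\cD^{(h)*},\ 3\nmid h & [D]_3 & 0&0\\
\cE^{(8)} & t^3&0&2\\
\cE^{(8)*} & 2t+t^2+t^3+t^5&2&2\\
\cE^{(12)}_1,\ \cE^{(12)}_2 & 3t^3+t^9&8&8\\
\cE^{(12)}_4 & 4t^3+t^6+t^9&6&6\\
\cE^{(12)}_5 & 2t^3+t^9&12&12\\
\cE^{(24)} & 3t^3+2t^6+3t^9+t^{15}+t^{21}&20&20
\end{array}$$
We have $Q_2=t^hQ_0(t^{-1})$ and $Q_4=t^hQ_0$, except that
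$$\begin{array}{lll}
\text{for }\cA^{(h)}: & Q_2=\sum_{0<j<h/3}t^{3j}, & Q_4=\sum_{h/3<j<h/2}t^{3j},\\[2pt]
\text{for }\cD^{(h)*}: & Q_2=[t^hD(t^{-1})]_3, & Q_4=[t^hD(t)]_3,\\[2pt]
\text{for }\cE^{(8)}: & Q_2=t^3+t^6, & Q_4=2t^9.
\end{array}$$
\end{Thm}

This agrees with the homology found in \cite{EP3} for $\cA^{(h)}$ with $h\le7$, and for $\cA^{(h)*}$, $\cD^{(6)}$, $\cD^{(3s)*}$, $\cE^{(8)}$ and $\cE^{(8)*}$. For $\cD^{(3s)}$ with $s\ge3$ it differs from the arXiv version of \cite{EP3}. The Euler characteristic and the value of $K$ given there agree with ours. However, the space $HH_0$ given there is too large, and this produces a non-zero $HC_1$, whereas Theorem \ref{thm:su3} shows that $HC_1(A)=0$ for every graph. For instance, $\cD^{(9)}$ has $Q_0=2t^3+t^6$ rather than $3t^3+t^6$. The former is the value found in \cite{EP3} for $\cD^{(9)*}$, which has the same modular invariant.

At a fixed $h$, the only coincidences among the polynomials $Q_0$ in the table are those of $\cA$ with $\cD^*$ and of $\cA^*$ with $\cD$ for $h=4,5$, and that of $\cD$ with $\cD^*$ for $h=6,9$. For the four series this follows from the coefficients of $t$ and $t^3$, and for $h=8,12,24$ by inspection. In each coincident case the modular invariants are equal. Hence:

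\begin{Cor}\label{cor:inv}
Two indecomposable module categories over $SU(3)_k$ give the same graded Hochschild homology if and only if they have the same modular invariant.
\end{Cor}

\subsection{The $\cA$ graphs for $SU(N)$}\label{sec:typeA}

Let $\Pi$ be the algebra given by the quiver with vertices $\cP$ and arrows $x\to x+\epsilon_i$, and by the following relations. For $i\ne j$, the two paths from $x$ to $x+\epsilon_i+\epsilon_j$ are equal, where a path which leaves $\cP$ is read as zero. This is the $N$-preprojective algebra of type $A$ \cite{IO,GI}.

\begin{Lemma}
The almost Calabi-Yau algebra of the regular module category is isomorphic to $\Pi$ as a graded algebra.
\end{Lemma}

\begin{pf}
Here $e_xF(X)e_y=\Hom(L_y,L_x\otimes X)$. By (\ref{pieri1}) and Lemma \ref{lem:paths}(i), $A$ has the stated presentation, except that the two paths round each square agree only up to a non-zero scalar. By (\ref{pieri2}) and Lemma \ref{lem:paths}(ii), the six paths across any $3$-cube are non-zero in $A$. So these scalars form a $\mathbb{C}^\times$-valued $2$-cocycle on the cube complex spanned by the quiver.

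That complex is the quotient, by the translations $\ZZ(1,\dots,1)$, of the cube complex on $\{x\in\ZZ^N:x_1>\dots>x_N>x_1-h\}$. This set is a distributive lattice under coordinatewise maximum and minimum, and its covering relations are the unit steps. Its Hasse diagram is therefore a median graph, whose cube complex is contractible \cite{Ch}. The quotient has the homotopy type of a circle. So the cocycle is a coboundary, and can be removed by rescaling the arrows.
\end{pf}

We now evaluate $\sP_n$ for $Z_{xy}=\delta_{xy}$ and $n>0$. Let $x\in\cR_n$ satisfy $y_n(x)=x$, and write $x=\xi_n+T$ with $T\subset\ZZ/h$. Then $s=n/N$ must be an integer. Put $g=\gcd(s,h)$ and $e=h/g$, and write $N=ef+l$ with $0\le l<e$. Thus $h\mid n$ if and only if $l=0$. The conditions on $T$ are
$$\begin{array}{ll}
0\in T,\quad n\notin T,\quad T+s=(T\setminus\{0\})\cup\{n\} & \text{if }l\ne0,\\[2pt]
0\notin T,\quad T+s=T & \text{if }l=0,
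\end{array}$$
together with $|T|=N$ and $\sum T\equiv s\binom N2 \bmod h$.

The orbits of translation by $s$ are the cosets of the subgroup $G=g\ZZ/h\ZZ$. So the displayed conditions and $|T|=N$ say that $T$ is the union of the string $\{0,s,\dots,(l-1)s\}$ and of $f$ cosets $j+G$, where $j$ runs over a subset $\mathcal{J}\subset(\ZZ/g)\setminus\{0\}$. Compare $T$ with the multiset $T^\circ=\{0,s,\dots,(N-1)s\}$, which consists of the same string and $f$ copies of $G$. The sum of $T^\circ$ is $s\binom N2$, and the sum of $T$ exceeds it by $e\sum_{j\in\mathcal{J}}j$. The last condition is therefore $\sum_{j\in\mathcal{J}}j=0$ in $\ZZ/g$.

Let $\widetilde T$ be the preimage of $T$ in $\ZZ$. In both cases of Definition \ref{def:res},
$$\ell_n(x)=\lceil n/h\rceil-1+|\widetilde T\cap(0,n)|.$$
A non-trivial coset of $g\ZZ$ has one more point in $(0,n)$ than $g\ZZ$ does. Comparing again with $T^\circ$,
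$$|\widetilde T\cap(0,n)|=f+\sum_{j=0}^{N-1}\big|(js+h\ZZ)\cap(0,Ns)\big|=f+\sum_{j=0}^{N-1}\Big(\Big\lceil\frac{js}h\Big\rceil+\Big\lceil\frac{(N-j)s}h\Big\rceil-1\Big).$$
Since $f$ is the number of $j\in\{1,\dots,N\}$ with $h\mid js$, we find that $\ell_n(x)$ is the number $\ell(s)$ below. In particular it is independent of $x$. The resulting formula extends to $n\le0$, because $\sP_{n+2Nh}=w^{2N(N+1)}\sP_n$ by Definition \ref{def:res}. We obtain:

\begin{Thm}\label{thm:A}
For $s\in\ZZ$ put $g=\gcd(s,h)$, $f=\lfloor Ng/h\rfloor$, and
$$\ell(s)=-1+\sum_{j=1}^N\Big(\Big\lfloor\frac{js}h\Big\rfloor+\Big\lceil\frac{js}h\Big\rceil\Big).$$
Let $\nu(s)$ be the number of $f$-element subsets of $(\ZZ/g)\setminus\{0\}$ with sum zero. For the algebra $\Pi$ we have $\sP_{Ns}=\nu(s)\,w^{\ell(s)}$, and $\sP_n=0$ if $N\nmid n$. Hence
\begin{align*}
\sum_{i,n}\dim\overline{HC}_i(\Pi)_n\,w^it^n&=\sum_{s\ge1}\nu(s)\,w^{\ell(s)}t^{Ns},\\
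\sum_{i,n}\dim HH_i(\Pi)_n\,w^it^n&=\binom{h-1}{N-1}+(1+w)\sum_{s\ge1}\nu(s)\,w^{\ell(s)}t^{Ns}.
\end{align*}
\end{Thm}

Note that $\nu(s)=1$ whenever $\gcd(s,h)<h/N$. In general, average $\prod_{j=1}^{g-1}(1+t\zeta^j)$ over the $g$-th roots of unity $\zeta$. For $\zeta$ of order $d$ the product is $(1-(-t)^d)^{g/d}/(1+t)$, so with $\varphi$ the Euler function,
$$\nu(s)=\frac1g\sum_{d\mid g}\varphi(d)\,(-1)^{f+\lfloor f/d\rfloor}\binom{g/d-1}{\lfloor f/d\rfloor}.$$
Since $\Pi$ is defined over $\mathbb{Q}$, its (co)homology has the same dimensions over every field of characteristic zero.

\section{The Hochschild cohomology of $A$}\label{sec:coh}
\subsection{The Hochschild cohomology complex}

We return to a general module category. Let $\widehat{HH}^\bullet(A)$ be the cohomology of $\Hom_{A^e}(P_\bullet,A)$, so that $\widehat{HH}^i(A)=HH^i(A)$ for $i\ge1$. The next result is the duality for Calabi-Yau Frobenius algebras of Eu and Schedler \cite{EuS}. For $N=3$ it corresponds to the identification of complexes in \cite[Section 4.1]{EP3}.

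\begin{Prop}\label{prop:dual}
For all $i\in\ZZ$ we have $\widehat{HH}^i(A)\cong\widehat{HH}_{N-i}(A)[-N]$.
\end{Prop}

\begin{pf}
Put $P_i^\vee=\Hom_{A^e}(P_i,A^e)$, so that $\Hom_{A^e}(P_i,A)=P_i^\vee\otimes_{A^e}A$. Since $A^e$ is self-injective, $P^\vee_\bullet$ is an exact complex of projectives. Such a complex is determined up to homotopy by any one of its kernels. So it suffices to identify the map $P_0^\vee\to P_1^\vee$ with the map $P_N[-N]\to P_{N-1}[-N]$. Up to sign, the first of these is
$$A\otimes_SA\to A\otimes_SF(V)^*\otimes_SA,\qquad 1\otimes1\mapsto\sum_a(a\otimes a^*\otimes1-1\otimes a^*\otimes a),$$
where $a$ runs over the edges of $\cG$.

Let $\Phi=\sum_i\phi_iF(\iota)(e_i)$, a generator of $F(\Lambda^N)\cong S$. In Proposition \ref{prop:tr} it corresponds to $1\otimes\iota$ in the summand $x=y=\rho$. By (\ref{flip}) and (\ref{twists}), the flip $R_{V,V^{\otimes(N-1)}}$ multiplies it by $\theta_V\gamma^{N-1}=(-1)^{N-1}$. Thus we can write
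$$\Phi=\sum_aa\otimes\Phi_a=(-1)^{N-1}\sum_a\Phi_a\otimes a .$$
The $\Phi_a$ form a basis of $F(\Lambda^{N-1})$, because $\iota$ exhibits $\Lambda^{N-1}$ as a dual of $V$. Therefore
$$d(1\otimes\Phi\otimes1)=\sum_a(a\otimes\Phi_a\otimes1-1\otimes\Phi_a\otimes a),$$
and $a^*\mapsto\Phi_a$ gives the required identification.
\end{pf}

\subsection{Determining the Hochschild cohomology of $A$}

It remains to consider the centre $HH^0(A)$. The bimodule $P_{-1}$ is generated in degree $N-h=-k$, so $\Hom_{A^e}(P_{-1},A)$ lives in degrees $\ge k$. Hence $HH^0(A)$ and its quotient $\widehat{HH}^0(A)$ agree outside the top degree $k$. In degree $k$ the centre is $\bigoplus_ie_iA_ke_i\cong\Tr F(J)$. By Proposition \ref{prop:tr} this has dimension $\sum_xZ_{x,Jx}$. Together with Theorem \ref{thm:HH} and Proposition \ref{prop:dual}, this gives:

\begin{Thm}\label{thm:coh}
Let $A$ be the almost Calabi-Yau algebra of a module category over $SU(N)_k$ with modular invariant $Z$. For $i\ge0$ and $(i,n)\ne(0,k)$, the dimension of $HH^i(A)_n$ is the coefficient of $w^{N-i}$ in $(1+w)\,\sP_{n+N}(w)$. The dimension of $HH^0(A)_k$ is $\sum_xZ_{x,Jx}$.
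\end{Thm}

Specializing to the algebras of Sections \ref{sec:su3} and \ref{sec:typeA}, we have:

\begin{Thm}
Let $N=3$, with the $Q_j$ as in Theorem \ref{thm:su3}. For $i\ge1$ the Hilbert series of $HH^i(A)$ is $t^{-3}(Q_{3-i}+Q_{2-i})$. That of $HH^0(A)$ is $t^{-3}Q_2+\big(\sum_xZ_{x,Jx}\big)t^{h-3}$.
\end{Thm}

\begin{Thm}
Let $\Pi$ be the $N$-preprojective algebra of type $A$ at level $k$, and let $i\ge0$ and $(i,n)\ne(0,k)$. If $n=N(s-1)$ for an integer $s$ and $i\in\{N-\ell(s)-1,\,N-\ell(s)\}$, then $\dim HH^i(\Pi)_n=\nu(s)$. Otherwise $HH^i(\Pi)_n=0$. The space $HH^0(\Pi)_k$ is one-dimensional if $N\mid k$, and is zero otherwise.
\end{Thm}

\end{document}
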